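\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\br}{\medskip\noindent}

\allowdisplaybreaks[1]

\title{Regularity of the high temperature convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
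\subjclass[2020]{Primary 46L54; Secondary 60B20, 60E10, 60G57}

\begin{document}

\begin{abstract}
The high temperature convolutions $\boxplus_\gamma$, $0 < \gamma < \infty$, interpolate between the classical and the free convolution. We find the support and the Lebesgue decomposition of $\mu \boxplus_\gamma \nu$ for arbitrary compactly supported $\mu$ and $\nu$. Suppose that neither is a point mass and that the support of $\nu$ has the smaller diameter. Then the support of $\mu \boxplus_\gamma \nu$ is the sum of the support of $\mu$ and the convex hull of the support of $\nu$. The density is positive almost everywhere on this set, there is no singular continuous part, and the atoms are those of the free convolution. In particular, the measure class does not depend on $\gamma$. The proof rests on a Fock space model, similar to Anshelevich's model for free Meixner states, which gives a cancellation-free formula for the logarithmic potential of the convolution. As $\gamma \to \infty$, this formula becomes a minimum principle for the free convolution, valid in the whole upper half-plane.
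\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper is about a one-parameter family of convolutions of probability measures on the real line. Fix $\gamma > 0$. To each compactly supported probability measure $\mu$ there corresponds a bounded random variable $\xi_\mu$, unique in distribution, such that
\[
\E (z - \xi_\mu)^{-\gamma} = \exp \left( - \gamma \int \log (z - x) \,d\mu(x) \right).
\]
This is the Markov--Krein correspondence \cite{CR,Kerov}. The \emph{high temperature convolution} $\mu \boxplus_\gamma \nu$ is the measure which corresponds to the sum of independent copies of $\xi_\mu$ and $\xi_\nu$.

\br
The operation was introduced by Mergny and Potters \cite{MP} and by Benaych-Georges, Cuenca and Gorin \cite{BCG}; see also \cite{Zhang}. It describes the spectrum of the $\beta$-sum of two $N \times N$ matrices in the limit $N \to \infty$, $\beta N / 2 \to \gamma$. It tends to the classical convolution as $\gamma \to 0$, and to the free convolution as $\gamma \to \infty$. Both papers left open whether the result is always a positive measure. That question is the subject of Mergny's recent preprint \cite{Mer26}, and is closely related to the convolution theorems for prestarlike functions \cite{RS,Suffridge}. Positivity also falls out of the formula proved below, but I claim no novelty for it.

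\br
The problem solved here is the next one: to describe the measure $\mu \boxplus_\gamma \nu$. Where does it live, where are its atoms, and can it have a singular continuous part? For the free convolution, the atoms were found by Bercovici and Voiculescu \cite{BV}, and the singular continuous part was ruled out by Belinschi \cite{Belinschi}, while the support depends in a complicated way on the two measures. For the classical convolution the support is obvious, but the result may well be singular continuous. The arguments in the free case depend on subordination functions, which are not available for finite $\gamma$. As far as I know, for $0 < \gamma < \infty$ the answers were known only in explicitly solvable cases such as \cite{Mer22}.

\br
In Section~\ref{Section:Main} I answer all three questions for compactly supported measures; the result is Theorem~\ref{Thm:Structure}. The atoms and the singular part behave exactly as in the free case. The support behaves as in neither limiting case. It is the set of \emph{all} numbers which can be eigenvalues of a sum of two self-adjoint matrices with spectra in the supports of $\mu$ and $\nu$, a set which goes back to Wielandt \cite{Wielandt}. Moreover, the density is positive almost everywhere on it. So at high temperature, the random version of the problem of adding two matrices fills up all the room that the deterministic version allows.

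\br
The method has a parallel in Anshelevich's paper \cite{Ans}. There a state is realized by operators on a Fock space whose inner product has been deformed by a kernel. Deleting an annihilation term from these operators produces a model for the free cumulants, which linearize the convolution. The parameter of a convolution power appears in the kernel, so that positivity can be read off for non-integer values as well. Here I take a multiplication operator like the one in the multinomial model of \cite{Ans}, with random weights, keep only its scalar and creation terms, and place these on a Fock space with $\gamma$ in the kernel. The resulting operators model products of \emph{two} moments of $\xi_\mu$. This is just what is needed to compute $\abs{\E (z - \xi_\mu - \xi_\nu)^{-\gamma}}^2$, which turns out to be the average of an elementary positive function. All the lower bounds in the paper come from this formula. The idea of studying a product of two values of such a transform was used by Bondesson \cite{Bondesson} for generalized gamma convolutions. The joint law of the two random variables that enter the formula, the mean and the variance of a Dirichlet process, is studied in \cite{DF}.

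\br
Section~\ref{Section:Examples} contains examples and consequences. The last of them concerns the free convolution itself. It is a variational formula for the logarithmic potential which, unlike the formula of Arizmendi and Johnston \cite{AJ} for real points beyond the spectrum, holds at every point of the upper half-plane.

\section{Preliminaries}
\noindent
Throughout, $\gamma > 0$, and $\mu, \nu$ are compactly supported probability measures on $\mf{R}$, with supports $\Sigma_\mu, \Sigma_\nu$. The letters $c, C$ denote positive constants which may change from line to line, and $(\gamma)_n = \gamma (\gamma + 1) \cdots (\gamma + n - 1)$.

\subsection{Transforms}
For $z$ in the upper half-plane $\mf{H}$, and with the principal branch of the logarithm, let
\[
G_\mu(z) = \int \frac{d\mu(x)}{z - x}, \qquad F_\mu(z) = \exp \left( - \gamma \int \log (z - x) \,d\mu(x) \right).
\]
Thus $F_\mu' = - \gamma G_\mu F_\mu$. The mean and the standard deviation of a probability measure $P$ are denoted by $m(P)$ and $\sigma(P)$.

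\subsection{Dirichlet processes}
The Dirichlet process with parameter $\gamma \mu$ is the random probability measure $\sP$ on $\Sigma_\mu$ whose values on any finite Borel partition $(B_i)$ have the Dirichlet distribution with parameters $(\gamma \mu(B_i))$. We need three standard facts, for which see \cite{Ferguson}, \cite{CR} and Chapter~4 of \cite{GV}.
\begin{enumerate}
\item[(D1)]
For a real Borel function $\psi$ with $\sup \abs{\psi} < 1$,
\[
\E \left( 1 - \int \psi \,d\sP \right)^{-\gamma} = \exp \left( - \gamma \int \log (1 - \psi) \,d\mu \right).
\]
\item[(D2)]
If $0 < \mu(B) < 1$, then $\sP(B)$ has the beta distribution with parameters $\gamma \mu(B), \gamma \mu(B^c)$. The three objects $\sP(B)$, $\sP(\cdot \,|\, B)$, $\sP(\cdot \,|\, B^c)$ are independent, and the last two are Dirichlet processes with parameters $\gamma \mu|_B$ and $\gamma \mu|_{B^c}$.
\item[(D3)]
Every weak neighborhood of every probability measure on $\Sigma_\mu$ contains $\sP$ with positive probability.
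\end{enumerate}

\begin{Notation}
Let $\sP$ and $\sQ$ be independent Dirichlet processes with parameters $\gamma \mu$ and $\gamma \nu$. Denote
\[
m_1 = m(\sP), \quad \sigma_1 = \sigma(\sP), \quad m_2 = m(\sQ), \quad \sigma_2 = \sigma(\sQ), \quad m = m_1 + m_2.
\]
All of these random variables are bounded. Finally, let
\[
h(z) = \E (z - m)^{-\gamma}, \qquad z \in \mf{H}.
\]
\end{Notation}

\noindent
By (D1) and analytic continuation, $F_\mu(z) = \E (z - m_1)^{-\gamma}$. So $m_1$ is the variable $\xi_\mu$ of the introduction.

\begin{Defn}
The \emph{high temperature convolution} $\mu \boxplus_\gamma \nu$ is the measure $\rho$ with $F_\rho = h$.
\end{Defn}

\noindent
This is the definition in \cite{MP}. It agrees with the one in \cite{BCG}, since the $\gamma$-cumulants of $\mu$ are, up to normalization, the classical cumulants of $m_1$. We do not assume that $\rho$ exists; see Corollary~\ref{Cor:Existence}.

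\subsection{Fock space construction I}
\label{Subsec:Fock1}
For a compactly supported probability measure $P$, write $L^2(P) = \mf{C} \Omega \oplus \mc{H}$, where $\Omega$ is the constant function $1$, and let $X$ be the operator of multiplication by $x$. If $P = \sum p_i \delta_{x_i}$, this is the two-level Fock space of the multinomial model in Section~4.6 of \cite{Ans}, and $X = \sum x_i Y_i$ in terms of the projections $Y_i$ defined there. We use only the action of $X$ on the vacuum,
\[
X \Omega = m(P) \Omega + \eta, \qquad \eta \in \mc{H}, \quad \norm{\eta} = \sigma(P).
\]
In words, $X$ acts on $\Omega$ as a scalar plus the creation of a vector of length $\sigma(P)$. In particular, for real $s, t$,
\begin{equation}
\label{Quadratic}
\int (1 - s x)(1 - t x) \,dP(x) = \bigl(1 - s \, m(P)\bigr) \bigl(1 - t \, m(P)\bigr) + s t \, \sigma(P)^2.
\end{equation}

\subsection{Fock space construction II}
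On the algebraic full Fock space of a one-dimensional space $\mf{C} e$, with vacuum $\Omega = e^{\otimes 0}$, declare the different levels to be orthogonal and set
\[
\norm{e^{\otimes n}}^2 = \prod_{k=1}^n \frac{k}{\gamma + k - 1} = \frac{n!}{(\gamma)_n}.
\]
As in Section~3.1.2 of \cite{Ans}, the kernel is a product over the levels and contains the parameter. It is positive for every $\gamma > 0$. Denote the completion by $\mc{F}_\gamma$. The creation operator $a^+ e^{\otimes n} = e^{\otimes (n+1)}$ is bounded on it. For real $x, y$,
\begin{equation}
\label{Exponential}
\ip{e^{x a^+} \Omega}{e^{y a^+} \Omega} = \sum_{n=0}^\infty \frac{(x y)^n}{n! \, (\gamma)_n},
\end{equation}
and by the Chu--Vandermonde identity,
\begin{equation}
\label{Vandermonde}
\ip{(1 + a^+)^j \Omega}{(1 + a^+)^k \Omega} = \sum_n \binom{j}{n} \binom{k}{n} \frac{n!}{(\gamma)_n} = \frac{(\gamma)_{j+k}}{(\gamma)_j (\gamma)_k}.
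\end{equation}
On $\mc{F}_\gamma \otimes \mc{F}_\gamma$, whose vacuum we again call $\Omega$, define
\[
A = \sigma_1 \, a^+ \otimes I + \sigma_2 \, I \otimes a^+, \qquad S_\pm = m \pm A.
\]
The vectors $A^n \Omega$ are mutually orthogonal, and
\begin{equation}
\label{Norm}
\frac{\norm{A^n \Omega}^2}{(n!)^2} = \sum_{j + k = n} \frac{\sigma_1^{2j} \sigma_2^{2k}}{j! \, k! \, (\gamma)_j (\gamma)_k}.
\end{equation}

\subsection{Kernels and estimates}
The four lemmas of this section contain the computations needed for the main theorems.

\begin{Notation}
For $\alpha > 0$, let $r_\pm = \sqrt{\alpha + (\sigma_1 \pm \sigma_2)^2}$ and
\begin{equation}
\label{Kernel}
K(\alpha) = \frac{1}{r_+ r_-} \left( \frac{2}{r_+ + r_-} \right)^{2 \gamma - 2}.
\end{equation}
\end{Notation}

\noindent
Since $d r_\pm / d\alpha = 1 / (2 r_\pm)$,
\begin{equation}
\label{Derivative}
- \frac{K'(\alpha)}{K(\alpha)} = \frac{1}{2} \left( \frac{1}{r_-} - \frac{1}{r_+} \right)^2 + \frac{\gamma}{r_+ r_-} > 0.
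\end{equation}

\begin{Lemma}
\label{Lemma:Kernel}
For all $\alpha > 0$, $K(\alpha) \geq (\alpha + \sigma_1^2 + \sigma_2^2)^{-\gamma}$. For $\alpha > \norm{A}^2$,
\[
\sum_{n=0}^\infty (-1)^n \frac{(\gamma)_n^2}{(n!)^2} \norm{A^n \Omega}^2 \alpha^{-\gamma - n} = K(\alpha).
\]
\end{Lemma}

\begin{proof}
Let $b = \alpha + \sigma_1^2 + \sigma_2^2$, so that $b > 2 \sigma_1 \sigma_2$. We use the classical expansion (equation~(5.72) in \cite{GKP})
\[
\sum_{n=0}^\infty \binom{2n + \gamma - 1}{n} x^n = \frac{1}{\sqrt{1 - 4x}} \left( \frac{2}{1 + \sqrt{1 - 4x}} \right)^{\gamma - 1}
\]
at $x = \sigma_1^2 \sigma_2^2 / b^2$. Here $\sqrt{1 - 4x} = r_+ r_- / b$ and $b + r_+ r_- = (r_+ + r_-)^2 / 2$. This gives
\begin{equation}
\label{Series}
K(\alpha) = \sum_{n=0}^\infty \frac{(\gamma)_{2n}}{n! \, (\gamma)_n} (\sigma_1 \sigma_2)^{2n} b^{-\gamma - 2n},
\end{equation}
and keeping only the first term proves the inequality.

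\br
Next, using equations \eqref{Norm}, \eqref{Vandermonde} and \eqref{Exponential} in turn, for $\lambda > 0$,
\[
\begin{split}
\sum_{n=0}^\infty (-\lambda)^n \frac{(\gamma)_n}{(n!)^2} \norm{A^n \Omega}^2
& = \sum_{j,k} \frac{(-\lambda \sigma_1^2)^j (-\lambda \sigma_2^2)^k}{j! \, k!} \frac{(\gamma)_{j+k}}{(\gamma)_j (\gamma)_k} \\
& = \ip{e^{-\lambda \sigma_1^2 (1 + a^+)} \Omega}{e^{-\lambda \sigma_2^2 (1 + a^+)} \Omega} \\
& = e^{-\lambda (\sigma_1^2 + \sigma_2^2)} \sum_{n=0}^\infty \frac{(\lambda \sigma_1 \sigma_2)^{2n}}{n! \, (\gamma)_n}.
\end{split}
\]
Integrate both sides over $(0, \infty)$ against $\lambda^{\gamma - 1} e^{-\lambda \alpha} \,d\lambda / \Gamma(\gamma)$. On the left we may integrate term by term because $\alpha > \norm{A}^2$, and we obtain the series in the statement. On the right all the terms are non-negative, and we obtain the series~\eqref{Series}.
\end{proof}

\begin{Lemma}
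\label{Lemma:Chords}
Suppose that $0 < \diam \Sigma_\nu \leq \diam \Sigma_\mu$. Let $[y, y']$ be the convex hull of $\Sigma_\nu$, and $W = \Sigma_\mu + [y, y']$.
\begin{enumerate}
\item[(a)]
If $u \notin W$, there are no probability measures $P$ on $\Sigma_\mu$ and $Q$ on $\Sigma_\nu$ with $m(P) + m(Q) = u$ and $\sigma(P) = \sigma(Q)$.
\item[(b)]
For all but finitely many $u \in W$, there is $c > 0$ such that for all sufficiently small $v > 0$,
\[
\Prob \bigl( \abs{m - u} \leq v, \ \abs{\sigma_1 - \sigma_2} \leq v, \ \sigma_1 \geq c \bigr) \geq c v^2.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $I_u = [u - y', u - y]$, so that $u \in W$ if and only if $I_u$ meets $\Sigma_\mu$. Denote by $\tilde{Q}$ the image of $Q$ under $t \mapsto u - t$, and let $M(P) = \bigl( \int t \,dP, \int t^2 \,dP \bigr)$. The two equations in part (a) say that $M(P) = M(\tilde{Q})$. If $u \notin W$ this is impossible, because the polynomial $(t - u + y')(t - u + y)$ is positive on $\Sigma_\mu$ and non-positive on $I_u$.

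\br
For part (b), suppose that $I_u$ meets $\Sigma_\mu$ but its interior does not. Then an endpoint of $I_u$ is an endpoint of a component of $\mf{R} \setminus \Sigma_\mu$ of length at least $y' - y$. This happens for only finitely many $u$. Discard them, and also those $u$ for which $\min \Sigma_\mu$ or $\max \Sigma_\mu$ is an endpoint of $I_u$. For any remaining $u \in W$, some $x \in \Sigma_\mu$ is interior to $I_u$. By the assumption on the diameters, one of $\min \Sigma_\mu$, $\max \Sigma_\mu$ lies outside of $I_u$; call it $x'$. The pairs $\set{x, x'}$ and $\set{u - y', u - y}$ thus alternate. So the two chords of the parabola $\set{(t, t^2)}$ which they determine cross transversally, at a point interior to both and strictly above the parabola.

\br
Cut the line at a point strictly between $x$ and $x'$, and use (D2) to write $\sP = \omega_1 \sP' + (1 - \omega_1) \sP''$. In the same way, cut between the endpoints of $I_u$, and write $\tilde{\sQ} = \omega_2 \sQ' + (1 - \omega_2) \sQ''$. The six objects on the right-hand sides are independent, and $\omega_1, \omega_2$ have beta distributions. By (D3), for any $\varepsilon > 0$, with positive probability the points $M(\sP')$, $M(\sP'')$, $M(\sQ')$, $M(\sQ'')$ are within $\varepsilon$ of the corresponding endpoints of the two chords. Fix a small $\varepsilon$, and condition on four such measures. By transversality, $M(\sP) = M(\tilde{\sQ})$ for some values $(\omega_1^\ast, \omega_2^\ast)$ of the weights. These values lie in a fixed compact subset of $(0,1)^2$, and the common point $(M_1, M_2)$ satisfies $M_2 - M_1^2 \geq c$.

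\br
The map $(M_1, M_2) \mapsto (M_1, \sqrt{M_2 - M_1^2})$ is uniformly Lipschitz near such points. So the event in the statement occurs whenever $\abs{\omega_i - \omega_i^\ast} \leq c v$ for $i = 1, 2$. Since the beta densities are bounded below on compact subsets of $(0,1)$, this has conditional probability at least $c v^2$.
\end{proof}

\begin{Lemma}
\label{Lemma:Growth}
Let $x \in \mf{R}$ and $p > \mu(\set{x})$. For all sufficiently small $\delta > 0$, there is a constant $C$ such that
\[
\int_{x - \delta}^{x + \delta} \abs{F_\mu'(t + i w)} \,dt \leq C w^{-\gamma p}, \qquad 0 < w \leq 1.
\]
\end{Lemma}

\begin{proof}
Choose $p'$ with $\mu(\set{x}) < p' < p$, and let $\delta < 1$ be so small that $\mu([x - 2\delta, x + 2\delta]) \leq p'$. For $\abs{t - x} \leq \delta$ we have $\abs{t + i w - s} \geq w$ for all real $s$, and $\abs{t + i w - s} \geq \delta$ for $s$ outside of this interval. Hence $\abs{F_\mu(t + i w)} \leq w^{-\gamma p'} \delta^{-\gamma}$. Also,
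\[
\int_{x - \delta}^{x + \delta} \abs{G_\mu(t + i w)} \,dt \leq \int_{-1}^1 \frac{dt}{\abs{t + i w}} \leq 2 + 2 \log \frac{1}{w}.
\]
The result follows from $F_\mu' = - \gamma G_\mu F_\mu$.
\end{proof}

\begin{Notation}
For $u \in \mf{R}$ and $w > 0$, denote
\begin{align*}
\Pi(u) & = \max_{x \in \mf{R}} \bigl( \mu(\set{x}) + \nu(\set{u - x}) \bigr), \\
J(u, w) & = \int_{\mf{R}} F_\mu'(t + i w/2) \, F_\nu'(u - t + i w/2) \,dt.
\end{align*}
\end{Notation}

\begin{Lemma}
\label{Lemma:Smoothing}
For $v > 0$,
\begin{equation}
\label{Fractional}
\abs{h'(u + i v)} \leq \frac{1}{2\pi} \int_v^\infty (w - v)^{\gamma - 1} \abs{J(u, w)} \,dw.
\end{equation}
If $p > \Pi(u_0)$, there is a bounded open interval $U \ni u_0$ such that
\begin{equation}
\label{J-bound}
\int_U \abs{J(u, w)} \,du \leq
\begin{cases}
C w^{-\gamma p}, & 0 < w \leq 2, \\
C w^{-2\gamma}, & w \geq 2.
\end{cases}
\end{equation}
\end{Lemma}

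\begin{proof}
Let $\phi_j(s) = \E e^{-i s m_j}$. By Euler's integral for the gamma function,
\[
F_\mu'(z) = - \gamma \, \E (z - m_1)^{-\gamma - 1} = \frac{\epsilon}{\Gamma(\gamma)} \int_0^\infty s^\gamma e^{i s z} \phi_1(s) \,ds,
\]
where $\epsilon = - e^{-i \pi (\gamma + 1)/2}$. The same formula holds for $F_\nu'$ with $\phi_2$, and for $h'$ with $\phi_1 \phi_2$. The Fourier transform turns convolution into a product, so
\[
J(u, w) = \frac{2 \pi \epsilon^2}{\Gamma(\gamma)^2} \int_0^\infty s^{2\gamma} e^{i s (u + i w)} \phi_1(s) \phi_2(s) \,ds.
\]
By Fubini's theorem, $\int_v^\infty (w - v)^{\gamma - 1} J(u, w) \,dw = 2 \pi \epsilon \, h'(u + i v)$, which implies~\eqref{Fractional}.

\br
From $\abs{F_\mu'(z)} \leq \gamma \, \E \abs{z - m_1}^{-\gamma - 1}$ we get $\int_{\mf{R}} \abs{F_\mu'(t + i w)} \,dt \leq C w^{-\gamma}$, and similarly for $\nu$. This gives the second bound in~\eqref{J-bound}. It also shows that for $R$ large, the contribution of $\abs{t} > R$ to $J(u, w)$ is bounded uniformly in $w > 0$ and $\abs{u - u_0} \leq 1$.

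\br
For each $x \in [-R, R]$, write $p = p_1 + p_2$ with $p_1 > \mu(\set{x})$ and $p_2 > \nu(\set{u_0 - x})$. Choose $\delta_x < 1$ so that Lemma~\ref{Lemma:Growth} applies to $(\mu, x, p_1)$ with $\delta = \delta_x$, and to $(\nu, u_0 - x, p_2)$ with $\delta = 2 \delta_x$. Cover $[-R, R]$ by finitely many of the intervals $(x - \delta_x, x + \delta_x)$. Let $U$ be the interval centered at $u_0$ whose radius is the smallest of the corresponding $\delta_x$. Then each interval of the cover contributes at most $C w^{-\gamma p_1} w^{-\gamma p_2}$ to the integral in~\eqref{J-bound}.
\end{proof}

\section{Main theorems}
\label{Section:Main}

\begin{Thm}
\label{Thm:Model}
For all $j, k \geq 0$,
\begin{equation}
\label{Single}
\E[m_1^j] \ \E[m_1^k] = \E \ip{(m_1 + \sigma_1 a^+)^j \Omega}{(m_1 - \sigma_1 a^+)^k \Omega}
\end{equation}
on $\mc{F}_\gamma$, and
\begin{equation}
\label{Double}
\E[m^j] \ \E[m^k] = \E \ip{S_+^j \Omega}{S_-^k \Omega}
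\end{equation}
on $\mc{F}_\gamma \otimes \mc{F}_\gamma$.
\end{Thm}

\begin{proof}
Let $s, t$ be real and small. Multiply both sides of~\eqref{Single} by $\frac{(\gamma)_j (\gamma)_k}{j! \, k!} s^j t^k$ and sum. Using (D1) three times, and then equation~\eqref{Quadratic}, the left-hand side becomes
\[
\begin{split}
\E (1 - s m_1)^{-\gamma} \ \E (1 - t m_1)^{-\gamma}
& = \exp \left( - \gamma \int \log \bigl[ (1 - s x)(1 - t x) \bigr] \,d\mu(x) \right) \\
& = \E \bigl[ (1 - s m_1)(1 - t m_1) + s t \sigma_1^2 \bigr]^{-\gamma}.
\end{split}
\]
On the other hand,
\[
\bigl(1 - s (m_1 \pm \sigma_1 a^+)\bigr)^{-\gamma} \Omega = \sum_{n=0}^\infty \frac{(\gamma)_n}{n!} (\pm s \sigma_1)^n (1 - s m_1)^{-\gamma - n} e^{\otimes n}.
\]
Since $\norm{e^{\otimes n}}^2 = n! / (\gamma)_n$, the right-hand side becomes
\[
\E \sum_{n=0}^\infty \frac{(\gamma)_n}{n!} (- s t \sigma_1^2)^n \bigl[ (1 - s m_1)(1 - t m_1) \bigr]^{-\gamma - n}.
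\]
The two expressions agree by the binomial series, and comparing coefficients proves~\eqref{Single}.

\br
The same identity holds for $m_2, \sigma_2$. Now
\[
S_\pm = (m_1 \pm \sigma_1 a^+) \otimes I + I \otimes (m_2 \pm \sigma_2 a^+)
\]
is a sum of two commuting operators, and the pairs $(m_1, \sigma_1)$, $(m_2, \sigma_2)$ are independent. Expanding all four powers in~\eqref{Double} by the binomial theorem, we see that the two sides agree term by term.
\end{proof}

\begin{Thm}
\label{Thm:Formula}
For every $z \in \mf{H}$,
\begin{equation}
\label{Formula}
\abs{h(z)}^2 = \E \, K\bigl( \abs{z - m}^2 \bigr).
\end{equation}
\end{Thm}

\begin{proof}
For large $\abs{z}$, we have $h(z) = z^{-\gamma} \sum_j \frac{(\gamma)_j}{j!} \E[m^j] z^{-j}$. So by Theorem~\ref{Thm:Model},
\[
\abs{h(z)}^2 = \abs{z}^{-2\gamma} \, \E \ip{(1 - S_+ / z)^{-\gamma} \Omega}{(1 - S_- / z)^{-\gamma} \Omega}.
\]
Here
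\[
(1 - S_\pm / z)^{-\gamma} \Omega = (1 - m/z)^{-\gamma} \sum_{n=0}^\infty \frac{(\gamma)_n}{n!} \frac{(\pm 1)^n}{(z - m)^n} A^n \Omega.
\]
Since the vectors $A^n \Omega$ are orthogonal,
\[
\abs{h(z)}^2 = \E \sum_{n=0}^\infty (-1)^n \frac{(\gamma)_n^2}{(n!)^2} \norm{A^n \Omega}^2 \abs{z - m}^{-2\gamma - 2n}.
\]
By Lemma~\ref{Lemma:Kernel}, this is equation~\eqref{Formula} for large $\abs{z}$. Both sides of that equation are real-analytic on $\mf{H}$. For the right-hand side this follows from~\eqref{Kernel}, because $m, \sigma_1, \sigma_2$ are bounded and $r_\pm \geq \Im z$. Therefore the two sides agree on all of $\mf{H}$.
\end{proof}

\begin{Remark}
When $2\gamma$ is an integer, the series~\eqref{Series} shows that $K(\alpha)$ is the average of $(\alpha + \norm{\eta_1 + \eta_2}^2)^{-\gamma}$ over independent, uniformly oriented vectors $\eta_1, \eta_2 \in \mf{R}^{2\gamma}$ of lengths $\sigma_1, \sigma_2$. So the theorem says that convolution adds the vectors created in Section~\ref{Subsec:Fock1}. Kingman's random walks \cite{Kingman} give a meaning to such an average for all $\gamma \geq 1/2$. For $\gamma < 1/2$ there is no distribution for the angle between the vectors, but the Fock space $\mc{F}_\gamma$ still exists.
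\end{Remark}

\begin{Cor}
\label{Cor:Existence}
The measure $\rho = \mu \boxplus_\gamma \nu$ exists and is a compactly supported probability measure. For $z = u + i v \in \mf{H}$,
\begin{equation}
\label{Density}
- \Im G_\rho(z) = \frac{v}{\gamma} \cdot \frac{\E \bigl[ - K'(\abs{z - m}^2) \bigr]}{\E \bigl[ K(\abs{z - m}^2) \bigr]}.
\end{equation}
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:Formula}, $h$ has no zeros in $\mf{H}$. Let $G = - h' / (\gamma h)$. By the Cauchy--Riemann equations, $\Im G = \frac{1}{2\gamma} \partial_v \log \abs{h}^2$. So $- \Im G$ equals the right-hand side of~\eqref{Density}, which is positive by~\eqref{Derivative}. Near infinity, $G$ is a convergent series $z^{-1} + \ldots$ with real coefficients. By Nevanlinna's theorem, $G = G_\rho$ for a compactly supported probability measure $\rho$. Finally, $h / F_\rho$ is constant, and tends to $1$ at infinity.
\end{proof}

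\noindent
Convolution with a point mass is a translation, and $\boxplus_\gamma$ is commutative. So the hypothesis of the next theorem involves no loss of generality.

\begin{Thm}
\label{Thm:Structure}
Suppose that $0 < \diam \Sigma_\nu \leq \diam \Sigma_\mu$, and let
\[
W = \Sigma_\mu + [\min \Sigma_\nu, \max \Sigma_\nu].
\]
For every $\gamma > 0$, the measure $\rho = \mu \boxplus_\gamma \nu$ has the following properties.
\begin{enumerate}
\item[(a)]
The support of $\rho$ is $W$. The density of its absolutely continuous part is strictly positive almost everywhere on $W$.
\item[(b)]
$\rho$ has no singular continuous part.
\item[(c)]
$u$ is an atom of $\rho$ if and only if $u = x + y$ with $\mu(\set{x}) + \nu(\set{y}) > 1$. In that case,
\[
\rho(\set{u}) = \mu(\set{x}) + \nu(\set{y}) - 1.
\]
\end{enumerate}
In particular, the measures $\mu \boxplus_\gamma \nu$, $0 < \gamma < \infty$, are mutually absolutely continuous.
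\end{Thm}

\begin{proof}
Throughout, $z = u + i v$, and $K, K', r_\pm$ are evaluated at $\alpha = \abs{z - m}^2$. Thus
\[
r_\pm^2 = (u - m)^2 + v^2 + (\sigma_1 \pm \sigma_2)^2.
\]

\br
(a)
Let $u_0 \notin W$. The probability measures on a compact set form a weakly compact set, on which the mean and the standard deviation are continuous. So by Lemma~\ref{Lemma:Chords}(a), $r_- \geq c$ for all $u$ in a neighborhood of $u_0$ and all $v > 0$. By~\eqref{Derivative}, $- K' \leq C K$ there, and by~\eqref{Density}, $- \Im G_\rho(z) \leq C v$. By Stieltjes inversion, $\rho$ vanishes on this neighborhood.

\br
Now let $u \in W$ satisfy the conclusion of Lemma~\ref{Lemma:Chords}(b). On the event in that lemma, $r_- \leq \sqrt{3} \, v$ and $c \leq r_+ \leq C$. So for small $v$, equations \eqref{Kernel} and \eqref{Derivative} give $K \geq c v^{-1}$ and $- K' \geq c v^{-3}$ on this event. The event has probability at least $c v^2$, and $- K'$ is positive everywhere. Therefore the numerator in~\eqref{Density} satisfies
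\[
v \, \E[- K'] \geq c.
\]
For the denominator,
\[
\E[K] = \abs{F_\rho(z)}^2 \leq \exp \left( - 2 \gamma \int \log \abs{u - x} \,d\rho(x) \right),
\]
which is finite for almost every $u$ because the logarithm is locally integrable. Hence
\[
\liminf_{v \downarrow 0} \bigl( - \Im G_\rho(u + i v) \bigr) > 0
\]
for almost every $u \in W$. By Fatou's theorem, this limit is almost everywhere $\pi$ times the density of the absolutely continuous part of $\rho$. Since $W$ is a union of non-degenerate intervals and is closed, it is the support of $\rho$.

\br
(b)
Suppose that $\Pi(u_0) < 1$. Take $p$ with $\Pi(u_0) < p < 1$, and $U$ as in Lemma~\ref{Lemma:Smoothing}. By~\eqref{J-bound}, the function
\[
H(u) = \int_0^\infty w^{\gamma - 1} \abs{J(u, w)} \,dw
\]
is integrable on $U$. Split the integral in~\eqref{Fractional} at $w = 2v$. For $w \geq 2v$ we have $(w - v)^{\gamma - 1} \leq C w^{\gamma - 1}$, so this part is at most $C H(u)$. For $v \leq 1$, the norm of the other part in $L^1(U)$ is at most $C v^{\gamma (1 - p)}$, which tends to zero with $v$.

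\br
Since $\rho$ has compact support, $\abs{h(z)} = \abs{F_\rho(z)} \geq c$ for $u \in U$ and $v \leq 1$. So $\abs{G_\rho(z)} \leq C \abs{h'(z)}$ there. The measures $- \frac{1}{\pi} \Im G_\rho(u + i v) \,du$ converge weakly to $\rho$ as $v \downarrow 0$. Thus for every open set $O \subset U$,
\[
\rho(O) \leq \liminf_{v \downarrow 0} \frac{1}{\pi} \int_O \abs{G_\rho(u + i v)} \,du \leq C \int_O H(u) \,du.
\]
It follows that $\rho$ is absolutely continuous on $U$.

\br
Neither $\mu$ nor $\nu$ is a point mass. So if $\mu(\set{x}) + \nu(\set{y}) \geq 1$, both terms are bounded below by a positive constant, and there are only finitely many such pairs $(x, y)$. Therefore the set $\set{u \,|\, \Pi(u) \geq 1}$ is finite, and $\rho$ is absolutely continuous on its complement.

\br
(c)
We need to show that $\kappa = \rho(\set{u_0})$ equals $\max(0, \Pi(u_0) - 1)$. For $\Pi(u_0) < 1$ this was just proved, so assume that $\Pi(u_0) \geq 1$.

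\br
For the upper bound, take any $p > \Pi(u_0)$. Since $p > 1$, the integral $\int_1^\infty (s - 1)^{\gamma - 1} s^{-\gamma p} \,ds$ is finite, and Lemma~\ref{Lemma:Smoothing} gives
\[
\int_U \abs{h'(u + i v)} \,du \leq C v^{-\gamma (p - 1)}, \qquad 0 < v \leq 1.
\]
If $\kappa > 0$, then for $\abs{u - u_0} \leq v \leq 1$ we have $\abs{G_\rho(z)} \geq \kappa / (2v)$ and $\abs{h(z)} \geq c v^{-\gamma \kappa}$. So for small $v$ the same integral is at least $c v^{-\gamma \kappa}$. Hence $\kappa \leq p - 1$, and so $\kappa \leq \Pi(u_0) - 1$.

\br
For the lower bound, write $u_0 = x + y$, where $p_1 = \mu(\set{x})$ and $p_2 = \nu(\set{y})$ add up to $\Pi(u_0)$. Both of them lie in $(0,1)$. By (D2), for small $v$ the event
\[
\sP(\mf{R} \setminus \set{x}) \leq v^2, \qquad \sQ(\mf{R} \setminus \set{y}) \leq v^2
\]
has probability at least $c v^{2 \gamma (2 - p_1 - p_2)}$. On this event,
\[
(m_1 - x)^2 + \sigma_1^2 = \int (t - x)^2 \,d\sP(t) \leq C v^2,
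\]
and likewise $(m_2 - y)^2 + \sigma_2^2 \leq C v^2$. So at $z = u_0 + i v$, the inequality in Lemma~\ref{Lemma:Kernel} gives $K \geq c v^{-2\gamma}$. Since $K$ is positive everywhere, Theorem~\ref{Thm:Formula} implies that
\[
\abs{h(u_0 + i v)}^2 \geq c v^{-2 \gamma (p_1 + p_2 - 1)}.
\]
On the other hand, by bounded convergence,
\[
\frac{\log \abs{h(u_0 + i v)}}{\gamma \log (1/v)} = \int \frac{\log \abs{u_0 + i v - t}}{\log v} \,d\rho(t) \longrightarrow \kappa
\]
as $v \downarrow 0$. Therefore $\kappa \geq p_1 + p_2 - 1$.

\br
It remains to note that if $\mu(\set{x}) + \nu(\set{u_0 - x}) > 1$, then this sum equals $\Pi(u_0)$, because for any other $x$ the sum is less than $1$.
\end{proof}

\subsection{The masses of the components}
The set $W$ is a finite union of intervals. The mass of each of them can also be found.

\begin{Prop}
In the setting of Theorem~\ref{Thm:Structure}, for $u \notin W$ and any $y \in \Sigma_\nu$,
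\[
(\mu \boxplus_\gamma \nu) \bigl( (u, \infty) \bigr) = \mu \bigl( (u - y, \infty) \bigr).
\]
\end{Prop}

\begin{proof}
Denote the two sides by $\theta_\gamma$ and $\theta$. The interval $I_u = [u - \max \Sigma_\nu, u - \min \Sigma_\nu]$ is disjoint from $\Sigma_\mu$. So the boundary values of $F_\mu$ on $I_u$ are positive multiples of $e^{-i \pi \gamma \theta}$. Since $h(z) = \E F_\mu(z - m_2)$ and $u - m_2 \in I_u$, the same is true of $h(u + i 0)$. But this number is also a positive multiple of $e^{-i \pi \gamma \theta_\gamma}$. Thus $\gamma (\theta_\gamma - \theta) \in 2 \mf{Z}$.

\br
The moments of $\mu \boxplus_\gamma \nu$ are continuous in $\gamma$, as one sees by expanding $F_\mu$, $F_\nu$ and $h$ at infinity. All of these measures are supported in the compact set $W$, which does not contain $u$. So $\theta_\gamma$ is continuous in $\gamma$, and $\gamma (\theta_\gamma - \theta)$ is constant. It tends to zero with $\gamma$, and so it vanishes.
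\end{proof}

\section{Examples}
\label{Section:Examples}

\subsection{Sums of matrices}
Let $X_1, X_2$ be self-adjoint matrices of the same size, with spectra contained in $\Sigma_\mu$ and $\Sigma_\nu$. Suppose that $(X_1 + X_2) \Omega = u \Omega$ for a unit vector $\Omega$. Let $P, Q$ be the spectral measures of $X_1, X_2$ at $\Omega$. As in Section~\ref{Subsec:Fock1}, write $X_1 \Omega = m(P) \Omega + \eta_1$ and $X_2 \Omega = m(Q) \Omega + \eta_2$. Then $m(P) + m(Q) = u$ and $\eta_1 = - \eta_2$, so $u \in W$ by Lemma~\ref{Lemma:Chords}(a).

\br
Conversely, the crossing point of the two chords in the proof of Lemma~\ref{Lemma:Chords}(b) gives two-point measures $P, Q$, and so $2 \times 2$ matrices, with these properties. The finitely many remaining points of $W$ are obtained by compactness. This is the real case of Wielandt's theorem \cite{Wielandt}. So Theorem~\ref{Thm:Structure}(a) says that \emph{every number which can be an eigenvalue of $X_1 + X_2$ belongs to the support of $\mu \boxplus_\gamma \nu$}.

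\subsection{Bernoulli distributions}
Let $\mu = \nu = (1 - p) \delta_0 + p \delta_1$, with $0 < p < 1/2$. The classical convolution consists of three atoms, at $0$, $1$ and $2$. The free convolution is a free binomial distribution, which belongs to the free Meixner class. It has an atom of mass $1 - 2p$ at $0$, and a density on the interval with endpoints $1 \pm 2 \sqrt{p (1-p)}$. For every $0 < \gamma < \infty$, the measure $\mu \boxplus_\gamma \nu$ has the same atom, and a density which is positive almost everywhere on the whole of $[0, 2]$. So the support is constant along the interpolation, and jumps at both ends of it.

\subsection{Singular measures}
Let $\mu$ be the Cantor measure on $[0,1]$, and let $\nu = \frac{1}{2} (\delta_0 + \delta_\varepsilon)$ with $0 < \varepsilon \leq 1$. The classical convolution is singular continuous. However small $\gamma$ is, $\mu \boxplus_\gamma \nu$ is equivalent to the Lebesgue measure on $\Sigma_\mu + [0, \varepsilon]$. In general, Theorem~\ref{Thm:Structure} has the following consequence.

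\begin{Cor}
A probability measure is not the high temperature convolution of two compactly supported measures, neither of them a point mass, in each of these cases: it has a non-zero singular continuous part; it has infinitely many atoms; its support has an isolated point; its support has infinitely many components; or its density vanishes on a subset of its support of positive Lebesgue measure.
\end{Cor}

\subsection{The free limit}
We end by letting $\gamma \to \infty$ in Theorem~\ref{Thm:Formula}. Denote by $\mathrm{Ent}(\mu \,|\, P) = \int \log \frac{d\mu}{dP} \,d\mu$ the relative entropy, which is infinite unless $\mu \ll P$. For $z \in \mf{H}$ and probability measures $P, Q$, let
\[
r_\pm(P, Q) = \sqrt{\abs{z - m(P) - m(Q)}^2 + \bigl( \sigma(P) \pm \sigma(Q) \bigr)^2}.
\]

\begin{Prop}
For every $z \in \mf{H}$, the free convolution $\mu \boxplus \nu$ satisfies
\begin{multline*}
\int \log \abs{z - x}^2 \,d(\mu \boxplus \nu)(x) \\
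= \min_{P, Q} \left[ \mathrm{Ent}(\mu \,|\, P) + \mathrm{Ent}(\nu \,|\, Q) + 2 \log \frac{r_+(P,Q) + r_-(P,Q)}{2} \right],
\end{multline*}
where $P$ and $Q$ range over the probability measures on $\Sigma_\mu$ and $\Sigma_\nu$.
\end{Prop}

\begin{proof}
By Theorem~\ref{Thm:Formula},
\[
\int \log \abs{z - x}^2 \,d(\mu \boxplus_\gamma \nu)(x) = - \frac{1}{\gamma} \log \E \, K\bigl( \abs{z - m}^2 \bigr).
\]
As $\gamma \to \infty$, the moments of $\mu \boxplus_\gamma \nu$ converge to those of $\mu \boxplus \nu$, by Section~8.2 of \cite{BCG}. The supports stay in a fixed compact set, so the left-hand side converges to the integral in the statement.

\br
On the right-hand side, $\Im z \leq r_\pm \leq C$. So by~\eqref{Kernel}, $- \frac{1}{\gamma} \log K$ converges uniformly to $2 \log \frac{r_+ + r_-}{2}$, which is a bounded continuous function of $(\sP, \sQ)$. As $\gamma \to \infty$, the Dirichlet process with parameter $\gamma \mu$ satisfies a large deviation principle on the compact space of probability measures on $\Sigma_\mu$, with speed $\gamma$ and rate function $P \mapsto \mathrm{Ent}(\mu \,|\, P)$; see Chapter~9 of \cite{Feng}. The result now follows from the independence of $\sP$ and $\sQ$ and Varadhan's lemma.
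\end{proof}

\noindent
For example, let $\mu$ and $\nu$ be centered, with standard deviations $s$ and $t$. Taking $P = \mu$ and $Q = \nu$ gives, for $v > 0$,
\[
\int \log \abs{i v - x} \,d(\mu \boxplus \nu)(x) \leq \log \frac{\sqrt{v^2 + (s + t)^2} + \sqrt{v^2 + (s - t)^2}}{2}.
\]
Equality holds when $\mu$ and $\nu$ are symmetric Bernoulli distributions, since then $x^2$ has the arcsine distribution on $[(s - t)^2, (s + t)^2]$.

\end{document}
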